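\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mytheorem}{Theorem}
\newtheorem{mycorollary}[mytheorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathfrak P}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[A reciprocity law for supersingular reduction lattices]
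{A reciprocity law for the supersingular reduction lattices of a $K3$ surface with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a singular $K3$ surface with supersingular reduction $X_\PP$ at a prime $\PP$, and let $L(X,\PP)$ be the orthogonal complement of $\NS(X)$ in $\NS(X_\PP)$. We determine the isomorphism class of $L(X,\PP)$ for every $X$ and every $\PP$. At a prime not dividing the discriminant it is, up to scaling, the Gauss composite of the transcendental lattice with the class whose Artin symbol is complex conjugation times Frobenius. It follows that the lattices at the primes above any non-split $p$ fill a genus uniformly. Shimada proved that they fill a genus for odd fundamental discriminants and almost all $p$. We also prove a reciprocity law and a genus theorem for arbitrary $K3$ surfaces with complex multiplication.
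\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Qb$ be the algebraic closure of $\Q$ in $\C$, and let $c$ be complex conjugation. For a $K3$ surface $X$ over $\Qb$, we write $\NS(X)$ for the N\'eron--Severi lattice and $T(X)\subset H^2(X(\C),\Z(1))$ for the transcendental lattice. The surface is \emph{singular} if $T(X)$ has rank $2$.

Let $\PP$ be a prime of $\Qb$ above $p$. We say that $X$ has \emph{good reduction} at $\PP$ if it has a smooth proper model over the valuation ring of a finite extension of $\Q_p$ in the completion of $\Qb$ at $\PP$. The model is allowed to be an algebraic space. Its geometric special fiber $X_\PP$ is a $K3$ surface. If $X_\PP$ is \emph{supersingular}, that is, of Picard number $22$, then the \emph{supersingular reduction lattice} is
$$
L(X,\PP):=(\NS(X)\hookrightarrow \NS(X_\PP))^\perp .
$$

We say that $X$ has \emph{complex multiplication} by a CM field $E$ if $E$ is the algebra of Hodge endomorphisms of $T(X)_\Q$ and $\dim_E T(X)_\Q=1$. We embed $E$ in $\Qb$ by its action on $H^{2,0}(X)$. We denote by $E^+$ its maximal real subfield, and by $\pp$ and $\qq$ the primes of $E$ and $E^+$ below $\PP$. A singular $K3$ surface has complex multiplication by an imaginary quadratic field.

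\begin{theorem}[Ito {\cite[Theorems 1.1, 1.2, Proposition 2.4]{Ito}}]\label{thm:Ito}
Suppose that $X$ has complex multiplication by $E$ and good reduction at $\PP$.

{\rm (1)} $X_\PP$ is supersingular if and only if $\qq$ does not split in $E$.

{\rm (2)} Suppose that $X_\PP$ is supersingular, that $p\nmid\disc T(X)$, and that $T(X)\otimes\Z_p$ is stable under the integer ring $\Z_E$. Then $\qq$ is inert in $E$, and $|\disc \NS(X_\PP)|=N(\pp)$.
\end{theorem}

An \emph{$E$-lattice} is a lattice $\Lambda$ together with a structure of one-dimensional $E$-vector space on $\Lambda_\Q$ such that $(\lambda x,y)=(x,\bar\lambda y)$. For $a\in E^{+\times}$, we write $\Lambda[a]$ for $\Lambda$ with the form $(ax,y)$. For a finite idele $u$ of $E$, we write $u\Lambda$ for the lattice in $\Lambda_\Q$ with completions $u_l(\Lambda\otimes\Z_l)$. The lattice $T(X)$ is an $E$-lattice, and so is $L(X,\PP)$, by Lemma~\ref{lem:Eline} below.

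Let $\OO$ be an order in an imaginary quadratic field $K\subset\C$. For $x\in\Pic(\OO)$ represented by an ideal $I$, let $\Psi(x)$ be the $K$-lattice $I$ with the form $\Tr_{K/\Q}(\lambda\bar\mu)/N(I)$. Every $K$-lattice is isomorphic to $\Psi(x)[m]$ for unique $\OO$, $x$ and $m$. The action of $K$ amounts to an orientation, and the product in $\Pic(\OO)$ is Gauss composition. A \emph{lifted genus} is the set of all oriented classes in a genus. By genus theory, the lifted genera are obtained by fixing $\OO$ and $m$ and letting $x$ run through a coset of $\Pic(\OO)^2$ (see \cite[\S3, \S7]{Cox}).

Shimada \cite[Theorem 3]{Shimada} considered singular $K3$ surfaces whose discriminant $D$ is fundamental, and proved two statements for a suitable model over a number field.
\begin{itemize}
\item[(T)] The oriented transcendental lattices of the conjugates form a lifted genus.
\item[(L)] If $D$ is odd, then for all but finitely many inert $p$ the supersingular reduction lattices at the primes above $p$ form a genus.
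\end{itemize}
Sch\"utt \cite{Schutt} extended (T) to all singular $K3$ surfaces. We remove all restrictions on the surface and on the non-split prime from (L), and we determine which class of the genus occurs at which prime.

Let $X$ be singular with $T(X)\cong\Psi(x)[m]$ and $x\in\Pic(\OO)$, and suppose that $p$ does not split in $K$. We write $m=p^nm_0$ with $p\nmid m_0$. Let $\OO_0\supset\OO$ be the order whose conductor is the prime-to-$p$ part of the conductor of $\OO$. Let $x_0\in\Pic(\OO_0)$ be the image of $x$, and let $[\pp]$ be the class of $\pp\cap\OO_0$. Let $H$ be the ring class field of $\OO_0$. If $p$ is inert in $K$, let $\varphi_\PP\in\Gal(H/\Q)$ be the Frobenius element at $\PP$. If $p$ ramifies, the inertia group at $\PP$ has order $2$, and we let $\varphi_\PP$ be its generator. In both cases $c\varphi_\PP$ fixes $K$. We denote by
$$
\gamma_\PP\in\Pic(\OO_0)
$$
the class whose Artin symbol is $c\varphi_\PP\in\Gal(H/K)$.

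\begin{mytheorem}\label{thm:formula}
A singular $K3$ surface $X$ over $\Qb$ has good reduction at every prime $\PP$. If $p$ does not split in $K$, then there is an isomorphism of $K$-lattices
$$
L(X,\PP)\;\cong\;
\begin{cases}
\Psi(\gamma_\PP\, x_0)[-pm_0] & \text{if $p$ is inert and $n$ is even,}\\
\Psi(\gamma_\PP\, x_0)[-m_0] & \text{if $p$ is inert and $n$ is odd,}\\
\Psi(\gamma_\PP\,[\pp]^n x_0)[-m_0] & \text{if $p$ is ramified.}
\end{cases}
$$
\end{mytheorem}

For a number field $F$, let $\Emb(F)$ be the set of its embeddings into $\Qb$. For $X$ over $F$ and $\sigma\in\Emb(F)$, the lattice $L(X^\sigma,\PP)$ is the supersingular reduction lattice of $X$ at the prime $\sigma^{-1}(\PP)$ of $F$. Every prime of $F$ above $p$ arises in this way.

\begin{mytheorem}\label{thm:genus}
Let $X$ be any singular $K3$ surface over any number field $F$, and let $p$ be any prime that does not split in $K$. Then the image of the map $\sigma\mapsto[L(X^\sigma,\PP)]$ on $\Emb(F)$ is a lifted genus, and all its non-empty fibers have the same cardinality. In particular, the supersingular reduction lattices of $X$ at the primes of $F$ above $p$ form exactly one genus.
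\end{mytheorem}

Shioda \cite[\S4]{Shioda} conjectured, in connection with certain surfaces over $\Q$, that $L(X,\PP)$ is similar to $T(X)$. Sch\"utt and Top \cite[\S3]{ST} found $L\cong T[-3]$ at $p=3$ and $L\cong T[-1]$ at $p=19$ for the surface of discriminant $-19$. Both results agree with Theorem~\ref{thm:formula}. We can now say exactly when this similarity holds.

\begin{mycorollary}
Let $X$ be singular with $T(X)\cong\Psi(x)[m]$ and $x\in\Pic(\OO)$.

{\rm (1)} Put $g:=[\Pic(\OO):\Pic(\OO)^2]$. For each coset $\mathcal G$ of $\Pic(\OO)^2$, the primes $p$ for which the lifted genus in Theorem~\ref{thm:genus} is $\Psi(\mathcal G)[-pm]$ have density $1/(2g)$.

{\rm (2)} The lattice $L(X,\PP)$ is similar to $T(X)$ for every supersingular $\PP$ if and only if
$$
-\disc\OO\in\{3,4,7,8,11,19,28,43,67,163\}.
$$
\end{mycorollary}

\begin{proof}
The group $\Gal(H/\Q)$ is generalized dihedral, so its conjugacy classes outside $\Gal(H/K)$ are the cosets of $\Gal(H/K)^2$. Hence (1) follows from Theorem~\ref{thm:formula} and Chebotarev's theorem. Moreover, every $\gamma\in\Pic(\OO)$ equals $\gamma_\PP$ for some $\PP$ above an inert prime not dividing $\disc T(X)$.

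If similarity always holds, then $\gamma x\in\{x,x^{-1}\}$ for all $\gamma$. This gives $|\Pic(\OO)|\le2$, hence $x=x^{-1}$, hence $\Pic(\OO)=1$. When $\Pic(\OO)=1$, similarity holds at $\PP$ if and only if $\OO_0=\OO$. Among the thirteen orders of class number one, exactly those of discriminant $-12$, $-16$, $-27$ have a non-split prime in the conductor.
\end{proof}

Theorem~\ref{thm:formula} comes from a law that holds for every CM field. We denote by $\A$ the finite adeles of $\Q$, and by $\A^p$ their prime-to-$p$ part. The Artin map $s\mapsto[s,E]$ is normalized so that uniformizers go to arithmetic Frobenius elements. Suppose that $\qq$ does not split in $E$, and choose an element $\tau$ of the Weil group at $\PP$ that induces complex conjugation on $E$. By Lemma~\ref{lem:s}, there are a finite idele $s$ of $E$ and an element $a\in E^{+\times}$ such that
\begin{equation}\label{eq:s}
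[s,E]=\tau c|_{E^{\rm ab}}\qquad\text{and}\qquad s\bar s\in a\cdot(E^+_\qq)^\times .
\end{equation}
Smooth proper base change embeds $L(X,\PP)$ in $T(X)\otimes\A^p$.

\begin{mytheorem}\label{thm:recip}
Let $X$ be a $K3$ surface over $\Qb$ with complex multiplication by $E$ and with good supersingular reduction at $\PP$. Let $\tau$, $s$, $a$ be as in \eqref{eq:s}.

{\rm (1)} In $T(X)\otimes\A^p$ we have
$$
L(X,\PP)_\Q\;=\;s\cdot T(X)_\Q .
$$
Consequently the $E$-lattices $L(X,\PP)$ and $(s^{-1}T(X))[a]$ are isomorphic over $\Z[1/p]$.

{\rm (2)} Suppose that the model is a scheme and that the hypotheses of Theorem~\ref{thm:Ito}{\rm (2)} hold. Choose $\tau$ to be a Frobenius element of $E^+_\qq$, and choose $s$ to be a unit above $p$. Let $\varpi$ be a uniformizer of $E_\pp$. Then $L(X,\PP)\cong(\varpi s^{-1}T(X))[a]$.
\end{mytheorem}

Two $E$-lattices are in the same \emph{$E$-genus} if they are $E$-linearly isometric over $\mathbb R$ and over every $\Z_l$. For imaginary quadratic $E$, an $E$-genus is a lifted genus.

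\begin{mytheorem}\label{thm:CMgenus}
Let $X$ be a $K3$ surface over $\Qb$ with complex multiplication by $E$. Suppose that $\qq$ does not split in $E$, and that $X$ has a smooth proper scheme model at every prime of $\Qb$ above $\pp$. Then, as $\sigma$ runs through $\Gal(\Qb/E)$, the classes of $L(\sigma X,\PP)\cong L(X,\sigma^{-1}\PP)$ fill exactly one $E$-genus, and they are equidistributed in it for the Haar measure.
\end{mytheorem}

For a given $X$, the additional hypotheses in Theorems~\ref{thm:recip}(2) and~\ref{thm:CMgenus} exclude only finitely many $p$. For $[E:\Q]>2$ our results are less complete than for singular surfaces in two respects: good reduction is assumed, and $L(X,\PP)\otimes\Z_p$ is computed only in the situation of Theorem~\ref{thm:recip}(2).

In \S\ref{sec:corr} we prove Theorem~\ref{thm:recip}(1) up to local signs, by comparing $X$ with $\tau X$. The signs have no effect on lattices of rank $2$. In \S\ref{sec:sing} we study singular $K3$ surfaces at $p$, and in \S\ref{sec:proof12} we deduce Theorems~\ref{thm:formula} and~\ref{thm:genus}. The Kuga--Satake construction of \S\ref{sec:KS} serves only to remove the signs. Theorems~\ref{thm:recip} and~\ref{thm:CMgenus} are proved in \S\ref{sec:proof45}.

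Good reduction of singular $K3$ surfaces for $p\ge5$ is due to Matsumoto \cite{Mat}. For the Artin invariant of their reductions, see \cite{Shimada}, \cite{SchuttNote} and \cite{Ito}. The analogue of $L(X,\PP)$ for an elliptic curve is the lattice of antilinear endomorphisms of its reduction, which was studied by Gross--Zagier \cite{GZ}, Dorman \cite{Dorman} and Ehlen \cite{Ehlen}. For CM points on orthogonal Shimura varieties, the isometry class of the corresponding Hermitian space is determined in \cite{AGHM}. Theorem~\ref{thm:recip} gives the position of this space in adelic cohomology, which is what separates the classes within a genus. The methods of \S\ref{sec:KS} are adapted from Madapusi Pera \cite{MP}, Carayol \cite{Carayol} and Kisin \cite{Kisin}.

\section{Correspondences and reduction}\label{sec:corr}

\subsection{Preliminaries}
For $\sigma\in\Gal(\Qb/\Q)$, we have an isometry $\sigma_*:H^2(X,\hat\Z(1))\to H^2(\sigma X,\hat\Z(1))$ that maps $\NS(X)$ onto $\NS(\sigma X)$. The map $c_*$ comes from the antiholomorphic homeomorphism $X(\C)\to(cX)(\C)$. Hence, if $X$ has complex multiplication by $E$, then so has $cX$, and $c_*$ restricts to an $E$-antilinear isometry $T(X)\to T(cX)$.

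\begin{theorem}[Rizov \cite{Rizov}; see also \cite{Valloni}]\label{thm:CM}
Suppose that $X$ has complex multiplication by $E$. Let $\sigma\in\Gal(\Qb/E)$, and let $r$ be a finite idele with $[r,E]=\sigma|_{E^{\rm ab}}$. Then there is a Hodge isometry $\theta:T(X)_\Q\to T(\sigma X)_\Q$ such that $\sigma_*=\theta\circ(r/\bar r)$ on $T(X)\otimes\A$.
\end{theorem}

With the geometric normalization of the Artin map, the factor becomes $\bar r/r$, as in \cite[Theorem 2.1]{Ito}.

\begin{theorem}[Buskin \cite{Buskin}]\label{thm:Buskin}
Every Hodge isometry $H^2(X,\Q)\to H^2(X',\Q)$ between complex projective $K3$ surfaces is induced by an algebraic cycle with rational coefficients.
\end{theorem}

If $X$ and $X'$ are defined over $\Qb$, the cycle can be taken over $\Qb$. By Witt's theorem, every Hodge isometry $T(X)_\Q\to T(X')_\Q$ extends to $H^2$, and is therefore algebraic.

\subsection{Specialization}
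Suppose that $X_\PP$ is supersingular. For $l\ne p$, the Kummer sequence and base change give $\NS(X_\PP)\otimes\Z_l=H^2(X,\Z_l(1))$. Hence
\begin{equation}\label{eq:LT}
L(X,\PP)\otimes\Z_l=T(X)\otimes\Z_l\qquad(l\ne p).
\end{equation}

\begin{lemma}\label{lem:sp}
Suppose that $X$ and $X'$ have good reduction at $\PP$, and let $\Gamma:H^2(X,\Q(1))\to H^2(X',\Q(1))$ be induced by an algebraic cycle.

{\rm (1)} $\Gamma\otimes\A^p$ maps $\NS(X_\PP)_\Q$ into $\NS(X'_\PP)_\Q$.

{\rm (2)} If both models are schemes and $\Gamma$ maps $H^2(X,\Z_p(1))$ into $H^2(X',\Z_p(1))$, then it maps $\NS(X_\PP)\otimes\Z_{(p)}$ into $\NS(X'_\PP)\otimes\Z_{(p)}$.
\end{lemma}

\begin{proof}
The closure of the cycle in the product of the models is a flat relative cycle. Its \'etale class is compatible with restriction to the fibers \cite[Cycle, 2.3]{SGA}. The construction of this class is \'etale local, so it applies to algebraic spaces. Thus $\Gamma\otimes\A^p$ is induced by a cycle $\Gamma_0$ on $X_\PP\times X'_\PP$, which proves (1).

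The crystalline cohomology of a $K3$ surface is torsion-free. By \cite[Theorem 14.6]{BMS}, the lattice $H^2_{\rm cris}(X_\PP)$ is therefore recovered functorially, under the crystalline comparison isomorphism, from the Galois lattice $H^2(X,\Z_p)$. The comparison respects products and Chern classes (see \cite[\S11]{IIK}), and hence algebraic correspondences. So, in (2), $\Gamma_0$ maps $H^2_{\rm cris}(X_\PP)$ into $H^2_{\rm cris}(X'_\PP)$. The assertion follows because $\NS(X'_\PP)/p\to H^2_{\rm cris}(X'_\PP)/p$ is injective \cite[Remarque 3.5]{DeligneK3}.
\end{proof}

Taking $\Gamma$ to be the diagonal, we see that $L(X,\PP)_\Q\subset T(X)\otimes\A^p$ does not depend on the model.

For the rest of this section, $X$ has complex multiplication by $E$ and good supersingular reduction at $\PP$. We put $T:=T(X)$ and $L:=L(X,\PP)$. We fix a non-zero $v\in T_\Q$, and define $b\in E^+$ by $(\lambda v,\mu v)=\Tr_{E/\Q}(b\lambda\bar\mu)$.

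\begin{lemma}\label{lem:Eline}
There is $t\in(E\otimes\A^p)^\times$ such that $L_\Q=t\cdot T_\Q$. It satisfies $t\bar t\in E^{+\times}$.
\end{lemma}

\begin{proof}
The elements $\lambda\in E$ with $\lambda\bar\lambda=1$ span $E$ over $\Q$, and they are Hodge isometries of $T_\Q$. By Theorem~\ref{thm:Buskin} and Lemma~\ref{lem:sp}(1), $L_\Q$ is stable under $E$. By \eqref{eq:LT}, it is an $E$-line that generates $T\otimes\A^p$ over $\A^p$, so $L_\Q=Etv$ with $t$ invertible. Since $\Tr_{E/\Q}(b\lambda t\bar t)=(\lambda tv,tv)$ is rational for all $\lambda\in E$, we have $t\bar t\in E$.
\end{proof}

\subsection{The reciprocity law up to signs}

\begin{lemma}\label{lem:s}
There exist $s$ and $a$ satisfying \eqref{eq:s}.
\end{lemma}

\begin{proof}
Choose any finite idele $s$ with $[s,E]=\tau c$. On $(E^+)^{\rm ab}$, we have $\tau=[z,E^+]$ for some $z\in(E^+_\qq)^\times$. Let $a_0\in E^+$ be negative at the real place $E^+\subset\C$ and positive at the others. As a finite idele, $a_0$ has Artin symbol $c$. Hence $s\bar s/(a_0z)$ lies in the kernel of the Artin map on finite ideles, which is the closure of the totally positive elements of $E^{+\times}$. The squares of units have finite index in the unit group, so $s\bar s=azu^2$ with $a\in E^{+\times}$ and $u$ in the closure of $\Z_{E^+}^\times$. Since $[u,E]=1$, we may replace $s$ by $s/u$.
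\end{proof}

\begin{proposition}\label{prop:sign}
For any $s$ as in \eqref{eq:s}, we have $L_\Q=\eta s\cdot T_\Q$ with $\eta\in(E^+\otimes\A^p)^\times$ and $\eta^2=1$.
\end{proposition}

\begin{proof}
Let $\iota$ be the antilinear isometry $\lambda v\mapsto\bar\lambda v$ of $T_\Q$. We apply Theorem~\ref{thm:CM} to the surface $cX$ and the automorphism $\tau c$. It gives a Hodge isometry $\theta:T(cX)_\Q\to T(\tau X)_\Q$ with $\tau_*=\theta\circ(s/\bar s)\circ c_*$. The isometry
$$
\delta:=\theta\circ c_*\circ\iota\;:\;T_\Q\to T(\tau X)_\Q
$$
is $E$-linear, and hence is a Hodge isometry. On $T\otimes\A$ we have
\begin{equation}\label{eq:J}
\delta^{-1}\circ\tau_*=(s/\bar s)\circ\iota .
\end{equation}

Since $\tau$ fixes $\PP$, it transports the model of $X$ to a model of $\tau X$, and $\tau_*L=L(\tau X,\PP)$. By Theorem~\ref{thm:Buskin} and Lemma~\ref{lem:sp}(1), we also have $\delta(L_\Q)=L(\tau X,\PP)_\Q$. Therefore the map \eqref{eq:J} preserves $L_\Q=Etv$. That is, $(s/\bar s)\,\bar t=\lambda t$ away from $p$, for some $\lambda\in E^\times$.

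Taking norms gives $\lambda\bar\lambda=1$. By Hilbert's Theorem 90, we may rescale $t$ by an element of $E^\times$ so that $\lambda=1$. Then $t/s$ is fixed by conjugation, and $(t/s)^2=t\bar t/a\in E^{+\times}$. This element is a square at all finite places not above $p$, so it is a square in $E^+$. After rescaling $t$ by an element of $E^{+\times}$, we obtain $(t/s)^2=1$.
\end{proof}

\section{The reduction of a singular $K3$ surface}\label{sec:sing}

\subsection{An integral form of Inose's equation}

\begin{proposition}\label{prop:good}
A singular $K3$ surface $X$ over $\Qb$ has good reduction at every $\PP$.
\end{proposition}

\begin{proof}
By the work of Shioda and Inose (see \cite[\S4]{Schutt}), $X$ is birational to
$$
y^2-x^3+3\alpha x+2\beta=t+t^{-1},
$$
where $c_4:=144\alpha$ and $c_6:=1728\beta$ satisfy
$$
c_4^3=j_1j_2,\qquad c_6^2=(j_1-1728)(j_2-1728)
$$
for the $j$-invariants $j_1,j_2$ of two elliptic curves with complex multiplication. The cubic on the left-hand side has invariants $c_4$, $c_6$ and $\Delta=j_1+j_2-1728$, all of which are algebraic integers.

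We claim that there is a polynomial
$$
f=y^2+a_1xy+a_3y-x^3-a_2x^2-a_4x-a_6
$$
with the same invariants and with $\PP$-integral coefficients. If $\Delta=0$, take $f=y^2+a_1xy-x^3$ with $a_1^4=c_4$ and $a_1^6=-c_6$. If $\Delta\ne0$, take a semistable integral equation of the cubic over a finite extension. Its invariants satisfy $(c_4,c_6,\Delta)=(w^4c_4',w^6c_6',w^{12}\Delta')$ for some $w$. One of $c_4'$, $\Delta'$ is a unit, so $w$ is integral, and we multiply the $i$-th coefficient by $w^i$. This proves the claim.

In characteristic $0$, two such polynomials with the same invariants differ by a substitution $x\mapsto x+r_1$, $y\mapsto y+r_2x+r_3$. Hence $X$ is birational to $f=t+t^{-1}$, and so to the generic fiber of the integral Weierstrass model over $\mathbb P^1$
$$
y^2+a_1txy+a_3t^3y=x^3+a_2t^2x^2+a_4t^4x+t^5(t^2+a_6t+1).
$$

We show that, over any algebraically closed field and for any $a_i$, this surface has only rational double points. It is smooth along the zero section. Over $t=0$, and by symmetry over $t=\infty$, the equation is in Tate's normal form of type $\mathrm{II}^*$, and the singular point is of type $E_8$.

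Any other singular point has $t=\epsilon=\pm1$ and is the singular point of the cubic $f=2\epsilon$. We move it to $x=y=0$ and put $z:=t-\epsilon$. The equation becomes
$$
(\epsilon+z)(q(x,y)-x^3)=z^2,
$$
where $q$ is a quadratic form monic in $y$. If $q$ is not a square, the point is of type $A_1$. Otherwise we may assume that $q=y^2$. In characteristic $\ne2$ the point is then of type $A_2$. In characteristic $2$, we put $w:=y+z$ and obtain
$$
w^2+x^3+y^3+wy^2+(y+w)x^3=0.
$$
This point is of type $D_4$, because $x^3+y^3$ has three distinct factors.

By Artin's theorem \cite{ArtinRes}, a flat proper family of surfaces with rational double points has a simultaneous minimal resolution as an algebraic space after a finite extension of the base. This resolution is a smooth proper model of $X$.
\end{proof}

\subsection{The lattice at $p$}

\begin{proposition}\label{prop:max}
Let $X$ be singular, with $X_\PP$ supersingular, and put $L:=L(X,\PP)$. Then
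$$
L\otimes\Z_p=\{\,y\in L\otimes\Q_p\mid (y,y)\in2\Z_p\,\}.
$$
\end{proposition}

\begin{proof}
Let $N$ be the even unimodular lattice of signature $(1,17)$. The lattices $\NS(X)$ and $N\perp T(X)[-1]$ have the same signature and discriminant form, so they are isomorphic by \cite[Corollary 1.13.3]{Nikulin}. Hence $\NS(X_\PP)=N\perp\Lambda$, where $\Lambda$ is even and negative-definite of rank $4$, and $L$ is primitive in $\Lambda$.

By \cite{ArtinSS} and \cite{RS}, we have $\Lambda^\vee/\Lambda\cong(\Z/p)^{2\sigma_0}$ with $\sigma_0\ge1$, and for $p=2$ we have $(y,y)\in\Z$ for all $y\in\Lambda^\vee$. If $\sigma_0=2$, then $\Lambda^\vee[p]$ would be an even unimodular definite lattice of rank $4$, which does not exist. Therefore $\disc\Lambda=p^2$.

Since its discriminant is a square, $\Lambda_\Q$ is similar to the norm form of a definite quaternion algebra. For $l\ne p$, the even unimodular lattice $\Lambda\otimes\Z_l$ is isotropic, so the algebra splits at $l$. It must therefore ramify at $p$. Thus $\Lambda\otimes\Q_p$ with the form $(y,y)/2$ is isometric to the quaternion division algebra over $\Q_p$ with its norm. The vectors of integral norm form the maximal order, which has discriminant $p^2$. This lattice contains $\Lambda\otimes\Z_p$, and hence equals it. Intersecting with $L\otimes\Q_p$ gives the assertion.
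\end{proof}

\section{Proof of Theorems~\ref{thm:formula} and~\ref{thm:genus}}\label{sec:proof12}

\subsection{Proof of Theorem~\ref{thm:formula}}
The reduction is good by Proposition~\ref{prop:good}. Suppose that $p$ does not split in $K$, so that the reduction is supersingular by Theorem~\ref{thm:Ito}. If $p$ is inert, let $\tau$ be a Frobenius element at $\PP$ and put $\nu:=1$. If $p$ is ramified, let $\tau$ be an element of the inertia group that is non-trivial on $K$, and put $\nu:=0$. Then $\tau|_H=\varphi_\PP$.

Choose a finite idele $s$ that is a unit at $\pp$ and satisfies $[s,K]=\tau c$. Put $\mathfrak a:=s\OO_0$. The Artin symbol of $\mathfrak a$ is $\varphi_\PP c$. Both $\varphi_\PP$ and $c$ are involutions, so $[\mathfrak a]^{-1}=\gamma_\PP$.

We write $s\bar s=N(\mathfrak a)w$ with $w\in\hat\Z^\times$. The automorphism $[s\bar s,\Q]$ raises roots of unity to the power $w^{-1}$, while $\tau c$ raises those of order prime to $p$ to the power $-p^\nu$. Hence \eqref{eq:s} holds with
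$$
a=-N(\mathfrak a)/p^{\nu}.
$$

Put $T:=T(X)$. By Proposition~\ref{prop:sign}, multiplication by $\eta s$ is a $K$-linear isometry from $T[a]_\Q$ onto $L(X,\PP)_\Q$. Let $L'\subset T_\Q$ be the inverse image of $L(X,\PP)$. For $l\ne p$ we have $\eta_l=\pm1$, so \eqref{eq:LT} gives $L'\otimes\Z_l=s_l^{-1}(T\otimes\Z_l)$. By Proposition~\ref{prop:max}, $L'\otimes\Z_p$ consists of all vectors $y$ with $a(y,y)\in2\Z_p$. In particular it is a module over $\Z_K\otimes\Z_p=\OO_0\otimes\Z_p$. Therefore $L'=\pp^i\mathfrak a^{-1}\OO_0T$ for some $i\in\Z$, and
$$
L(X,\PP)\;\cong\;L'[a]\;\cong\;\Psi([\pp]^i\gamma_\PP\,x_0)\,[-m_0\,p^{\,n-\nu}N(\pp)^i].
$$
Here $i$ is the least integer for which $p^{n-\nu}N(\pp)^i$ is an integer.

If $p$ is inert, then $[\pp]=1$, and $p^{n-1+2i}$ equals $p$ for even $n$ and $1$ for odd $n$. If $p$ is ramified, then $i=-n$ and $[\pp]^2=1$. These are the three cases of the theorem. \qed

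\subsection{Proof of Theorem~\ref{thm:genus}}
We regard $F$ as a subfield of $\Qb$, and write $T(X)\cong\Psi(x)[m]$. Suppose that $\sigma\in\Gal(\Qb/K)$ corresponds to $y\in\Pic(\OO)$ under the Artin map. Theorem~\ref{thm:CM} gives
$$
T(\sigma X)\cong\Psi(y^2x)[m]\qquad\text{and}\qquad T(\sigma cX)\cong\Psi(y^2x^{-1})[m].
$$
Thus the Haar measure on $\Gal(\Qb/\Q)$ is carried to the uniform measure on the coset $x\Pic(\OO)^2=x^{-1}\Pic(\OO)^2$. Hence so is the uniform measure on $\Emb(F)$.

The data $\OO$, $m$ and $\gamma_\PP$ are the same for all conjugates of $X$. By Theorem~\ref{thm:formula}, the class of $L(X^\sigma,\PP)$ is obtained from that of $T(X^\sigma)$ by the surjection $\Pic(\OO)\to\Pic(\OO_0)$, followed by a translation and a scaling that do not depend on $\sigma$. It is therefore uniformly distributed on a coset of $\Pic(\OO_0)^2$. \qed

\section{Kuga--Satake construction}\label{sec:KS}

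In this section, $X$, $T$, $L$, $v$, $b$ and $\tau$ are as in \S\ref{sec:corr}. Abelian varieties with complex multiplication are considered over $\Qb$ and up to isogeny. For such a variety $A$, we denote by $\bar A$ its reduction at $\PP$, and we regard $\End(\bar A)_\Q$ as a subalgebra of $\End(H_1(A,\A^p))$.

\subsection{Divisor classes as endomorphisms}
Let $V$ be the orthogonal sum of $T_\Q$ and a negative-definite space of Hodge type $(0,0)$. The Kuga--Satake variety $A_V$ has the Clifford algebra $C(V)$ as its first homology, and left multiplication $V\to\End(C(V))$ is a morphism of Hodge structures. Since $C(V)$ is a free left $C(T_\Q)$-module, $A_V$ is a power of $A_{T_\Q}$, compatibly with the action of $T_\Q$.

\begin{proposition}\label{prop:KS}
Left multiplication maps $L_\Q$ into $\End(\bar A_V)_\Q$.
\end{proposition}

For odd $p$ and a polarization that stays primitive on $X_\PP$, this is contained in \cite{MP}. We adapt the lifting argument of that paper to the general case.

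\begin{proof}
We may take $V=\xi^\perp\subset H^2(X,\Q(1))$, where $\xi$ is a primitive ample class on $X$. After flops \cite[Propositions 4.2 and 4.5]{LM}, which do not change $L_\Q$, we may assume that $\xi$ is nef and big on $X_\PP$.

\emph{Step 1: a deformation.}
The universal deformation ring of $X_\PP$ is a power series ring in $20$ variables over the Witt ring of $\Fb$. The locus over which a non-trivial line bundle extends is defined by one equation, and is flat over the Witt ring \cite[1.5, 1.6]{DeligneK3}. In the locus for $\xi$, choose an irreducible component that contains the point given by the model of $X$. Let $\Spec R$ be its normalization in a sufficiently large finite extension of its function field. Then $R$ is a complete normal local domain of dimension $20$, and the model of $X$ lifts to a point of $\Spec R$ after a finite extension.

A multiple of $\xi$ contracts the formal family to a projective family with rational double points, which is algebraizable. By \cite{ArtinRes}, the formal family itself comes from a smooth proper algebraic space over $R$. Its primitive $\A^p$-cohomology is the constant sheaf $V\otimes\A^p$, because $R$ is strictly henselian.

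If the extension above is large enough, the Kuga--Satake construction in characteristic $0$ (see \cite[\S5]{MP}) gives a polarized abelian scheme $\mathcal A$ over $R[1/p]$ with a full level structure of some level $\ge3$ prime to $p$. It comes with an embedding of $V\otimes\A^p$ into $\mathcal E:=\End(V^p\mathcal A)$, where $V^p$ is the rational prime-to-$p$ Tate module. The monodromy of $V^p\mathcal A$ lies in $\mathrm{GSpin}(V)$ and acts trivially on $V$. Hence it consists of scalars.

\emph{Step 2: extension of $\mathcal A$.}
Let $S$ be the normalized closure of the graph of the moduli map of $\mathcal A$ in the product of $\Spec R$ with the Siegel moduli scheme over $\Z_{(p)}$. At a discrete valuation of $\operatorname{Frac}R$ that is non-negative on $R$, inertia acts on $V^p\mathcal A$ by scalars. It also acts unipotently, because of the level structure. So it acts trivially, and $\mathcal A$ has good reduction there. By the valuative criterion, $S\to\Spec R$ is proper. It is birational and $R$ is normal, so its closed fiber $Z$ is connected. The abelian scheme $\mathcal A$ extends to $S$, and $\mathcal E$ is constant on $S$.

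We claim that the subspace $\End(\mathcal A_z)_\Q$ of $H^0(S,\mathcal E)$ does not depend on $z\in Z(\Fb)$. It is enough to compare points on a smooth connected curve mapping to $Z$. We descend the curve, the point $z$ and all endomorphisms of $\mathcal A_z$ to a finite field. Geometric monodromy acts trivially on $\mathcal E$, so the invariants of the fundamental group of the curve are the invariants of Frobenius at $z$. Tate's conjecture for endomorphisms holds over finite fields and over function fields of curves over them (Tate, Zarhin, Mori; see \cite[Chapter XII]{MB}). Hence specialization from the geometric generic point of the curve to $z$ is bijective on $\End_\Q$, and the claim follows. The common subspace is $\End(\bar A_V)_\Q$, since the point given by $X$ specializes into $Z$.

\emph{Step 3: lifting divisor classes.}
For $\lambda\in\NS(X_\PP)$, let $g_\lambda\in R$ be the equation of the locus over which $\lambda$ extends. Let $\mathfrak r_1,\dots,\mathfrak r_k$ be the minimal primes of $pR$. The classes $\lambda$ with $g_\lambda\in\mathfrak r_i$ form a subgroup $N_i$. If $N_i$ had rank $22$, then $R/\mathfrak r_i$ would give a $19$-dimensional supersingular locus in the universal deformation. This is impossible, because supersingular $K3$ surfaces have only $9$ moduli (\cite{ArtinSS}, \cite{RS}). Therefore the classes outside $\bigcup N_i$ span $\NS(X_\PP)_\Q$.

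For such a class $\lambda$, no minimal prime of $g_\lambda R$ contains $p$. So $R/g_\lambda R$ has a point with values in a finite flat extension of the Witt ring. On the corresponding surface in characteristic $0$, the projection of $\lambda$ to $\xi^\perp$ is a Hodge class, and hence acts as a rational endomorphism of the Kuga--Satake variety. This endomorphism specializes to a point of $Z$. By Step 2, the projection of $\lambda$ lies in $\End(\bar A_V)_\Q$. The span of these projections contains $L_\Q$.
\end{proof}

\subsection{Passage to a unitary Shimura curve}
Choose an imaginary quadratic field $k\subset\Qb$ in which $p$ splits. Then $\tau$ fixes $k$, and $k\not\subset E$ because $\qq$ does not split in $E$. We put $E':=Ek=E\otimes k$. We write its embeddings as pairs $(\rho,\kappa)$, where $\rho$ is an embedding of $E$ and $\kappa\in\{1,c\}$. Consider the CM type
$$
\Phi:=\{(1,1),(1,c)\}\cup\Phi_0,\qquad\text{where}\quad\Phi_0:=\{(\rho,1)\mid\rho\ne1,c\}.
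$$
The set $\Phi_0$ is stable under $\tau$, and $\tau\Phi=\{(c,1),(c,c)\}\cup\Phi_0$.

Let $B=E\oplus jE$ be the quaternion algebra over $E^+$ with $j^2=b$ and $\lambda j=j\bar\lambda$. Let $W\subset B$ be the space of pure quaternions, with the quadratic form $\Tr_{E^+/\Q}(y^2)$, and put $W_0:=W\cap E$. We identify $T_\Q$ isometrically with $jE$ by $\lambda v\mapsto j\lambda$. Then $W=T_\Q\perp W_0$ with $W_0$ negative-definite, and we give $W_0$ the Hodge type $(0,0)$. The Hodge structure of $W$ is given by inner automorphisms of $B\otimes\mathbb R$.

Following \cite[\S2]{Carayol}, we consider $B\otimes k=E'\oplus jE'$. Let $A_+$ and $A_-$ be the abelian varieties whose first homology groups are the right $E'$-lines $E'$ and $jE'$, with CM types $\Phi$ and $\tau\Phi$ respectively.

\begin{proposition}\label{prop:unitary}
There is a non-zero $y\in L_\Q$ such that left multiplication by $y$ on $B\otimes k\otimes\A^p$ lies in $\End(\bar A_+\times\bar A_-)_\Q$.
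\end{proposition}

\begin{proof}
\emph{Step 1: a Shimura datum.}
We put $A:=A_W\times A_+\times A_-$. Let $G^1$ be the norm one group of $B$, regarded as a group over $\Q$. Its Lie algebra is $W$. It acts on $C(W)$ through $\mathrm{Spin}(W)$, and on $B\otimes k$ by left multiplication. Let $\varrho_1$ and $\varrho_2$ be the resulting representations of $W$, and put $\varrho:=\varrho_1\oplus\varrho_2$.

The map $\varrho_1$ is a morphism of Hodge structures because the bracket on $W$ is one. The Hodge structure $\Hom_{E'}(E',jE')$ has type $(1,-1)$ at $\rho=1$, type $(-1,1)$ at $\rho=c$, and type $(0,0)$ elsewhere. The element $j\lambda$ acts by $u\mapsto j\lambda u$ and $ju\mapsto b\bar\lambda u$, while $W_0$ acts on each of the two lines by scalars. Hence $\varrho_2$ is also a morphism of Hodge structures. In particular, $\varrho(W_0)\subset\End(A)_\Q$.

The group $G^1$ preserves the usual polarization of $C(W)$. For totally imaginary $\beta\in E'$, it also preserves the alternating form $\Tr(\beta u^*u')$ on $B\otimes k$. Here $*$ is the product of the two canonical involutions, and $\Tr$ is the reduced trace down to $\Q$. The lines $E'$ and $jE'$ are orthogonal, and the form is given on them by $\beta$ and $-b\beta$. Since $b$ is positive only at the real place $E^+\subset\C$, this form is a polarization when the signs of $\beta$ are chosen according to $\Phi$.

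The Mumford--Tate torus $M$ of $A$ normalizes $G^1$. It follows that $G:=G^1M$, together with the Hodge structure $h$ of $A$, is a Shimura datum of Hodge type.

\emph{Step 2: a description of $L_\Q$.}
Let $w_i$ and $w_i^\vee$ be dual bases of $W_0$. For $y\in T_\Q$, the operator $\varrho_1(y)$ is left multiplication by a fixed non-zero rational multiple of $\sum_i[y,w_i]\cdot w_i^\vee\in C(W)$, and $[y,w_i]$ is an $E$-multiple of $y$. By Proposition~\ref{prop:KS}, we have $\varrho_1(L_\Q)\subset\End(\bar A_W)_\Q$. Since $\End(\bar A_W)\otimes\Q_l$ acts faithfully on the $l$-adic Tate module, a comparison of dimensions gives
\begin{equation}\label{eq:Lchar}
L_\Q=\{\,y\in T\otimes\A^p\mid\varrho_1(y)\in\End(\bar A_W)_\Q\,\}.
\end{equation}

\emph{Step 3: finiteness.}
We use Tate's finiteness argument, in the form of \cite[\S2.1]{Kisin}. Take a small level $U=U_pU^p\subset G(\A)$. The Shimura variety of level $U$ is finite over a Siegel moduli variety of level prime to $p$. Let $\mathcal S$ be the normalization in it of the integral Siegel moduli scheme. The $U^p$-level structure on the universal abelian scheme extends over $\mathcal S$, because $\mathcal S$ is normal.

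Fix a prime $l\ne p$ above which $B$ splits. For $g\in G^1(\Q_l)$, the point $[h,g]$ corresponds to an abelian variety isogenous to $A$, so it has a reduction $z_g\in\mathcal S(\Fb)$. A suitable power of the Frobenius endomorphism of $\bar A$ lies in $M(\Q_l)$ and commutes with $\varrho_1(L_\Q)$ and $\varrho_1(W_0)$. It therefore commutes with $G^1(\Q_l)$. Hence the images of all the $z_g$ in the Siegel scheme are rational over a single finite field, and there are only finitely many $z_g$.

Let $I$ be the group of self-quasi-isogenies of $\bar A$ that act on $H_1(A,\A^p)$ through $G(\A^p)$. If $z_g=z_{g'}$, then the level structures show that $I$ meets $gU^pg'^{-1}$. Thus $G^1(\Q_l)$ is covered by finitely many double cosets $Ig_iU^p$.

\emph{Step 4: construction of $y$.}
Let $w\in W_0$ be non-zero. Suppose that $\mathrm{Ad}(\zeta)w\in W_0\otimes\A^p$ for all $\zeta\in I$. These elements have the same square as $w$, so their $l$-components form a finite set. By Step 3, the $G^1(\Q_l)$-orbit of $w$ is then bounded. This is false, since $G^1(\Q_l)$ is a product of groups $\mathrm{SL}_2$.

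Hence, for some $\zeta\in I$, the element $y:=[w,\mathrm{Ad}(\zeta)w]$ of $T\otimes\A^p$ is non-zero. We have $\varrho(y)=[\varrho(w),\zeta\varrho(w)\zeta^{-1}]\in\End(\bar A)_\Q$. The first component shows that $y\in L_\Q$, by \eqref{eq:Lchar}. The second component gives the assertion.
\end{proof}

\section{Proof of Theorems~\ref{thm:recip} and~\ref{thm:CMgenus}}\label{sec:proof45}

\subsection{Proof of Theorem~\ref{thm:recip}(1)}
We use the main theorem of complex multiplication over $\Q$.

\begin{theorem}[Tate, Deligne \cite{DeligneT}; see {\cite[\S4]{Milne}}]\label{thm:Tate}
Let $A$ be an abelian variety over $\Qb$ of CM type $(E',\Phi)$ with $E'\subset\Qb$, and let $\tau\in\Gal(\Qb/\Q)$. Extend each embedding $\phi$ of $E'$ to an automorphism $w_\phi$ of $\Qb$, in such a way that $w_{c\phi}=cw_\phi$. Then $\tau_*=\theta\circ f$ on $H_1(A,\A)$, where $\theta:H_1(A,\Q)\to H_1(\tau A,\Q)$ is an $E'$-linear isomorphism and $f$ is a finite idele of $E'$ with
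$$
[f,E']^{-1}=\prod_{\phi\in\Phi}w_{\tau\phi}^{-1}\,\tau\,w_\phi .
$$
\end{theorem}

We apply this to $A_+$. The variety $\tau A_+$ has CM type $\tau\Phi$, so we identify it with $A_-$. Since $\tau$ is in the Weil group, the prime-to-$p$ part of $\tau_*$ is induced by a power of the relative Frobenius of $\bar A_+$. Thus $u\mapsto jfu$ is an element of $\Hom_{E'}(\bar A_+,\bar A_-)_\Q$. By Propositions~\ref{prop:sign} and~\ref{prop:unitary}, so is $u\mapsto j\eta su$. This space has dimension at most one over $E'$. Therefore
\begin{equation}\label{eq:f}
\eta s\in E'^\times f\qquad\text{away from $p$.}
\end{equation}

We compute $[f,E']$ modulo Artin symbols of ideles supported above $p$, and write $\equiv$ for this congruence. A $\tau$-orbit of length $d$ in $\Phi_0$ contributes $w_\phi^{-1}\tau^dw_\phi$ to the product. This element lies in a Weil group of $E'$ above $p$, so it is $\equiv1$. For the remaining embeddings we choose
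$$
w_{(1,1)}=1,\qquad w_{(c,c)}=c,\qquad w_{(c,1)}=\tau,\qquad w_{(1,c)}=c\tau .
$$
Then $(1,1)$ contributes $1$, and $(1,c)$ contributes $(c\tau)^2$. Hence $[f,E']\equiv(\tau^{-1}c)^2$.

The automorphism $\tau^{-1}c$ fixes $E$ but not $E'$, so its square is its image under the transfer from $\Gal(E^{\rm ab}/E)$ to $\Gal(E'^{\rm ab}/E')$. The transfer corresponds to the inclusion of ideles. We have $\tau^{-1}c=\tau^{-2}\cdot\tau c$, where $\tau^{-2}$ lies in the Weil group of $E_\pp$. Therefore $[f,E']\equiv[s,E']$.

The kernel of the Artin map on the finite ideles of $E'$ is the product of $E'^\times$ and the closure of $\Z_{E'}^\times$. By \eqref{eq:f}, $\eta$ is the prime-to-$p$ part of an element of this product. Since $\eta$ is a unit, it lies in the closure of $\Sigma:=\Z_{E'}[1/p]^\times$ in the prime-to-$p$ ideles. By Chevalley's theorem \cite{Chevalley}, every subgroup of finite index in $\Sigma$ contains a congruence subgroup of level prime to $p$. So this closure is $\Sigma\otimes\hat\Z$, whose torsion subgroup consists of the roots of unity of $E'$. Since $\eta^2=1$, we conclude that $\eta=\pm1$.

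Thus $L_\Q=s\cdot T_\Q$. The second assertion follows from \eqref{eq:LT} and \eqref{eq:s}. \qed

\subsection{Proof of Theorem~\ref{thm:recip}(2)}
We put $R:=\Z_E\otimes\Z_{(p)}$, and choose $v$ so that $T\otimes\Z_{(p)}=Rv$. Since $p\nmid\disc T$, the lattice $H^2(X,\Z_p(1))$ is the orthogonal sum of $\NS(X)\otimes\Z_p$ and $T\otimes\Z_p$. The elements of $R$, extended by zero on $\NS(X)$, are therefore $p$-integral algebraic correspondences. By Lemma~\ref{lem:sp}(2) and part (1), we have $L\otimes\Z_{(p)}=sJv$ for a fractional ideal $J$ of $R$.

Since $s$ is a unit above $p$, the formula \eqref{eq:J} shows that $\delta\oplus\tau_*|_{\NS(X)}$ and its inverse are $p$-integral. By Lemma~\ref{lem:sp}(2), the map \eqref{eq:J} preserves $L\otimes\Z_{(p)}$. It sends $s\lambda v$ to $s\bar\lambda v$. Hence $J=\bar J$.

Next we determine $aR$. Since $L$ is negative-definite, $a$ is negative exactly at the real place $E^+\subset\C$, so the finite idele $a$ has Artin symbol $c$. Hence $s\bar s/a\in(E^+_\qq)^\times$ has Artin symbol $\tau$, and is a uniformizer. As $\qq$ is inert in $E$, we obtain $aR=\pp^{-1}$.

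The lattice $Rv$ is self-dual, so the dual of $Jv$ for the form $(a\,\cdot,\cdot)$ is $(a\bar J)^{-1}v$. Thus $aJ^2$ is an integral ideal whose norm is the $p$-part of $\disc L$. This norm equals $|\disc\NS(X_\PP)|=N(\pp)$, by Theorem~\ref{thm:Ito}(2). The valuation of $aJ^2$ at $\pp$ is odd. Therefore $aJ^2=\pp$ and $J=\pp$. \qed

\subsection{Proof of Theorem~\ref{thm:CMgenus}}
Let $E^1$ be the torus over $\Q$ defined by $u\bar u=1$. By the Hasse norm theorem, the classes in the $E$-genus of $L=L(X,\PP)$ are the classes of the lattices $uL$ with $u\in E^1(\A)$. They form a principal homogeneous space under the finite group
$$
\mathcal C:=E^1(\A)\big/E^1(\Q)\cdot\mathrm{Stab}(L).
$$
By Hilbert's Theorem 90 and class field theory, $[r,E]\mapsto r/\bar r$ defines a continuous surjective homomorphism $\Gal(\Qb/E)\to\mathcal C$. It is therefore enough to prove that
\begin{equation}\label{eq:conj}
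L(\sigma X,\PP)\cong(r/\bar r)L\qquad\text{whenever }\ \sigma|_{E^{\rm ab}}=[r,E].
\end{equation}

We put $u:=r/\bar r$. After multiplying $r$ by an element of $E^\times$, we may assume that $u_p$ is so close to $1$ that $u_p$ preserves $L\otimes\Z_p$ and $u_p\oplus\mathrm{id}_{\NS(X)}$ preserves $H^2(X,\Z_p(1))$. Let $\theta$ be as in Theorem~\ref{thm:CM}. Then the Hodge isometry $\theta\oplus\sigma_*|_{\NS(X)}$ and its inverse are $p$-integral.

By Theorem~\ref{thm:Buskin} and Lemma~\ref{lem:sp}, $\theta^{-1}L(\sigma X,\PP)$ is a lattice in $L_\Q$ whose completion at $p$ is $L\otimes\Z_p=u_p(L\otimes\Z_p)$. By \eqref{eq:LT}, its completion at $l\ne p$ is $\theta^{-1}\sigma_*(T\otimes\Z_l)=u_l(L\otimes\Z_l)$. This proves \eqref{eq:conj}. \qed

\end{document}
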